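# Pointwise regularity for locally uniformly elliptic equations without a Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the pointwise $C^{k,\alpha}$ regularity theorem of Lian and Zhang, which extends Savin's small perturbation theorem. The known proofs build a truncated Krylov–Safonov theory and then argue by compactness. We replace both steps by one observation: if a function is subharmonic with respect to test functions of bounded $C^2$ norm, then the contact map of its sup-convolution does not decrease volume. A single iteration then treats all orders $k\ge1$.

## 1. Introduction

### Notation

For a jet $J=(M,p,s)\in\mathcal S^n\times\mathbb R^n\times\mathbb R$, put $|J|=\max(|M|,|p|,|s|)$, where $|M|$ is the operator norm. For a function $F(J,x)$, write
$$F[\varphi](x)=F(D^2\varphi(x),D\varphi(x),\varphi(x),x).$$

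Let $\mathcal P_k$ be the polynomials of degree at most $k$, with $\mathcal P_{-1}=\{0\}$ and $\|P\|=\sum_\sigma|D^\sigma P(0)|$. The inequality $\|f\|_{C^{l,\alpha}(0)}\le\delta$ means that $|f-P_f|\le K|x|^{l+\alpha}$ in $B_1$ for some $P_f\in\mathcal P_l$ and $K\geq 0$ with $\|P_f\|+K\le\delta$.

A function $\varphi$ *touches $u$ from above in $U$ at $x$* if $\varphi\ge u$ in $U$ and $\varphi(x)=u(x)$. Touching from below is defined similarly.

Let $\rho>0$ and $m\in\{1,2\}$. We call $u\in C(B_1)$ a **$(\rho,m)$-solution** of $F[u]=f$ if the following holds. Whenever $\varphi\in C^2(B_1)$ satisfies $\|\varphi\|_{C^m(B_1)}\le\rho$ and touches $u$ from above (respectively below) in $B_1$ at $x$, we have $F[\varphi](x)\ge f(x)$ (respectively $\le f(x)$).

Ordinary viscosity solutions have this property for every $\rho$ and $m$. The solutions of [LZ, Definition 1.3] are $(\rho,2)$-solutions, up to a dimensional factor in $\rho$ coming from the choice of norm.

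### The theorem

Fix $0<\alpha<1$, $\rho>0$, $0<\lambda\le\Lambda$, and a symmetric matrix $A$ with $\lambda I\le A\le\Lambda I$. Let $\omega$ be nondecreasing with $\omega(0+)=0$. Hypotheses on operators are imposed only for $|J|<\rho$ and $x\in B_1$.

**Theorem.**

**(a) The case $k=2$.** Suppose that $F(0,x)\equiv0$, that $|D_MF(J,0)-A|\le\omega(|J|)$, and that
$$|F(M,p,s,x)-F(M,p',s',x)|\le b_0|p-p'|+c_0|s-s'|.$$
There are $\bar C=\bar C(n,\lambda,\Lambda,\alpha,b_0,c_0)$ and $\delta_0>0$, the latter depending also on $\rho$ and $\omega$, with the following property. Let $0<\delta\le\delta_0$, let $u$ be a $(\rho,2)$-solution of $F[u]=f$, and assume
$$|F(J,x)-F(J,0)|\le\delta|x|^\alpha,\qquad |u|\le\delta,\qquad\|f\|_{C^{0,\alpha}(0)}\le\delta.$$
Then some $P\in\mathcal P_2$ satisfies
$$|u-P|\le\bar C\delta|x|^{2+\alpha}\ \text{ in }B_1,\qquad\|P\|\le\bar C\delta,\qquad F[P](0)=f(0).$$

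**(b) The case $k\ge3$.** Suppose that $\|F_0\|_{C^{k-1}}\le K_F$, $F_0(0,x)\equiv0$ and $D_MF_0(0,0)=A$. There are $\delta,C>0$, depending only on $n,\lambda,\Lambda,\rho,k,\alpha,K_F$, with the following property. Let $u$ be a $(\rho,2)$-solution of $F[u]=f$, and assume
$$|F(J,x)-F_0(J,x)|\le\delta|x|^{k-2+\alpha},\qquad|u|\le\delta,\qquad\|f\|_{C^{k-2,\alpha}(0)}\le\delta.$$
Then some $P\in\mathcal P_k$ satisfies, in $B_1$,
$$|u-P|\le C|x|^{k+\alpha},\qquad\|P\|\le C\delta,\qquad|F_0[P]-P_f|\le C|x|^{k-1}.$$

**(c) The case $k=1$.** Let $F(J,x)=\operatorname{tr}(\mathcal A(p,s,x)M)+\mathcal B(p,s,x)$, where
$$|\mathcal A(p,s,x)-A|\le\omega(\max(|p|,|s|,|x|)),\qquad|\mathcal B|\le K_B.$$
There is $\delta_0=\delta_0(n,\lambda,\Lambda,\rho,\alpha,\omega,K_B)>0$ with the following property. If $u$ is a $(\rho,1)$-solution of $F[u]=0$ and $|u|\le\delta$ with $0<\delta\le\delta_0$, then some $P\in\mathcal P_1$ satisfies
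$$|u-P|\le|x|^{1+\alpha}\ \text{ in }B_1,\qquad\|P\|\le(3n+1)\,\delta^{\alpha/(1+\alpha)}.$$

The $\rho$-uniform ellipticity assumed in [LZ] implies $\lambda I\le D_MF(0,0)\le\Lambda I$, and likewise for $F_0$. Hence (a) and (b) contain Theorems 1.7 and 1.9 of [LZ] at full strength. They are slightly stronger: the remainder in (a) is linear in $\delta$, and (b) imposes no ellipticity or structure condition on $F$ itself.

Part (c) is Theorem 1.5 of [LZ] with three corrections. That theorem is false if read literally, and Section 6 shows by examples that each correction is needed.

### Previous proofs

Savin [S] proved the $C^{2,\alpha}$ theorem for $f=0$. Dos Prazeres and Teixeira [PT] treated nonhomogeneous equations that are uniformly elliptic. Lian and Zhang [LZ] gave the pointwise theorems of all orders. Fan [F] gave a different proof of the nonhomogeneous interior $C^{2,\alpha}$ estimate, by Savin's method of sliding paraboloids. He also reports a mistake in the weak Harnack argument of the original preprint of [LZ]. We use no result from these papers.

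The proofs in [S], [LZ] and [F] share one plan:

1. a measure estimate of Alexandrov–Bakelman–Pucci (ABP) type;
2. a barrier that localizes this estimate;
3. a covering argument, iterated to give a truncated weak Harnack inequality;
4. a further iteration giving Hölder continuity down to a small scale;
5. a compactness argument giving approximation by a solution of a linear equation;
6. an iteration of polynomial approximations.

In [LZ], steps 5 and 6 are carried out three times, and the case $k\ge3$ also needs an induction on $k$.

Two related simplifications are known. For uniformly elliptic equations, Mooney [M] proved the weak Harnack inequality without localization or covering, by iterating over envelopes of paraboloids. For minimal surfaces, Salib [Sa] removed the compactness step while keeping the Harnack inequality.

### What is new

We remove steps 2–5, and we carry out step 6 once for all $k$.

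The earlier proofs use only Pucci inequalities in step 1. The contact set then fills a small fraction of the ball, and steps 2–4 serve to amplify that fraction. However, the rescaled equation is close to one with constant coefficients. For the Laplacian, the measure estimate holds with constant exactly $1$, so nothing needs to be amplified. This gives Lemma 1, and the mean value inequality turns it into an explicit harmonic approximation (Lemma 2). To my knowledge this route to small perturbation theorems is new.

In step 6, we require the approximating polynomials to solve the equation only approximately. Each step then solves a linear equation for a polynomial, as in Newton's method. No nonlinear correction and no induction on $k$ is needed.

The ingredients are classical. For sup-convolutions see [CIL]. Measuring the contact points of paraboloids goes back to Cabré [Ca1] and Savin [S]. The sharp use of the arithmetic–geometric mean (AM–GM) inequality in an ABP argument is familiar from Cabré's proof of the isoperimetric inequality [Ca2]. Iterated polynomial approximation is Caffarelli's method [C].

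Beyond calculus and basic integration theory, we use only:

- the almost everywhere differentiability of convex functions;
- the mean value inequality, the maximum principle, the Dirichlet problem in a ball and interior derivative estimates, all for the Laplacian;
- the fact that a continuous function is subharmonic, classically and in distributions, if every quadratic polynomial touching it locally from above has nonnegative Laplacian.

Throughout, $\chi\in C_c^\infty(B_1)$ is fixed, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

## 2. The key lemma

**Lemma 1.** Let $\Omega$ be open with $B_4\subset\Omega\subset B_\kappa$. Let $N>0$, and let $v\in C(\overline\Omega)$ satisfy $|v|\le2$. Suppose that $\Delta\varphi(y)\ge0$ whenever $\|\varphi\|_{C^2(\Omega)}\le N$ and $\varphi$ touches $v$ from above in $\Omega$ at a point $y\in B_4$. Then there is a continuous subharmonic function $w\ge v$ on $B_3$ with
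$$\int_{B_2}(w-v)\le C(n,\kappa)\,N^{-1/2}.$$

*Proof.* Put $t=C_*/N$, where $C_*=C_*(n,\kappa)$ is fixed in Step 1. If $t>1/8$, take $w=2$. Otherwise define
$$w(x)=\max_{z\in\overline\Omega}\Big(v(z)-\frac{|x-z|^2}{2t}\Big)$$
and
$$\psi(x)=tw(x)+\frac{|x|^2}2=\max_{z\in\overline\Omega}\Big(x\cdot z-\frac{|z|^2}2+tv(z)\Big).\tag{1}$$

The function $\psi$ is convex, and every maximizer $y$ in (1) is a subgradient of $\psi$ at $x$. For $x\in B_3$ we have
$$v(x)\le w(x)\le v(y),\qquad|x-y|\le\ell:=\sqrt{8t}\le1.\tag{2}$$
In particular $y\in B_4$.

**Step 1.** *If a quadratic polynomial $q$ touches $\psi$ locally from above at $x\in B_3$, then $H=D^2q$ satisfies $H\ge0$ and $\det H\ge1$.*

Let $y$ be a maximizer for $x$. Since $y$ is a subgradient, $Dq(x)=y$ and $H\ge0$.

Suppose $\det H<1$. By AM–GM, $\operatorname{tr}(H+\mu I)^{-1}>n$ for small $\mu>0$. This trace tends continuously to $0$ as $\mu\to\infty$. After adding a suitable $\frac\mu2|\cdot-x|^2$ to $q$, we may therefore assume
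$$H>0,\qquad n<\operatorname{tr}H^{-1}\le n+1.$$

The paraboloid $\varphi_0(z)=w(x)+|z-x|^2/(2t)$ touches $v$ from above in $\Omega$ at $y$. Near $y$ we can lower it. Write $z=y+\zeta$ and $\xi=x+H^{-1}\zeta$. For some $\tau\in(0,1)$ and all $|\zeta|<\tau$, we have $z\in\Omega$ and $\psi(\xi)\le q(\xi)$. Then (1) gives
$$tv(z)\le q(\xi)-\xi\cdot z+\frac{|z|^2}2=t\varphi_0(z)-\frac12\,\zeta\cdot H^{-1}\zeta.$$
Here we used $q(\xi)=\psi(x)+y\cdot H^{-1}\zeta+\frac12\zeta\cdot H^{-1}\zeta$. It follows that
$$\varphi(z)=\varphi_0(z)-\frac1{2t}\,\chi(\zeta/\tau)\;\zeta\cdot H^{-1}\zeta$$
also touches $v$ from above in $\Omega$ at $y$.

Since $|H^{-1}|\le n+1$, the $C^2$ norm of $\chi(\zeta/\tau)\,\zeta\cdot H^{-1}\zeta$ is at most $C(n)$, independently of $\tau$. Thus $\|\varphi\|_{C^2(\Omega)}\le C_*/t=N$ for a suitable $C_*(n,\kappa)$. But
$$\Delta\varphi(y)=\frac{n-\operatorname{tr}H^{-1}}t<0,$$
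which contradicts the hypothesis.

**Step 2.** *The function $w$ is subharmonic, and mollifications of $\psi$ have Hessian determinant at least $1$.*

For symmetric $H\ge0$,
$$\det H\ge1\iff\operatorname{tr}(S^THS)\ge n\ \text{ for every matrix $S$ with }\det S=1.\tag{3}$$
The forward implication is AM–GM. Conversely, if $\det H<1$, choose $\mu>0$ with $\det(H+\mu I)=1$. Then $S=(H+\mu I)^{-1/2}$ violates the right side.

Let $\det S=1$. By Step 1 and (3), every quadratic polynomial touching $\psi(Sx)-|x|^2/2$ locally from above in $S^{-1}B_3$ has nonnegative Laplacian. So this function is subharmonic. Taking $S=I$ shows that $w$ is subharmonic in $B_3$.

For general $S$ we obtain $\operatorname{tr}(S^TD^2\psi\,S)\ge n$ in distributions in $B_3$. Let $\psi_\sigma$ be the convolution of $\psi$ with a nonnegative radial mollifier at scale $\sigma<1$. These linear inequalities pass to the smooth convex function $\psi_\sigma$. By (3),
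$$\det D^2\psi_\sigma\ge1\quad\text{in }B_2.$$

**Step 3.** *Change of variables.*

At almost every $x\in B_3$, the function $\psi$ is differentiable and the maximizer is $D\psi(x)$. At such points (2) gives
$$w(x)\le v(D\psi(x)),\qquad|D\psi(x)-x|\le\ell.$$
Mollifying the second inequality gives $|D\psi_\sigma(x)-x|\le\ell$ in $B_2$.

Since $D^2\psi_\sigma>0$ in $B_2$, the map $D\psi_\sigma:B_2\to B_{2+\ell}$ is injective. Its Jacobian is at least $1$, and $0\le v+2\le4$. Hence
$$\int_{B_2}\big(v(D\psi_\sigma)+2\big)\le\int_{B_{2+\ell}}(v+2)\le\int_{B_2}(v+2)+C(n)\ell.$$
As $\sigma\to0$, we have $D\psi_\sigma\to D\psi$ almost everywhere. By dominated convergence,
$$\int_{B_2}w\le\int_{B_2}v(D\psi)\le\int_{B_2}v+C(n)\ell.\qquad\blacksquare$$

## 3. Harmonic and polynomial approximation

Fix $k\ge1$ and put
$$\beta=k+\alpha,\qquad m=\min(k,2),\qquad L\varphi=\operatorname{tr}(AD^2\varphi).$$
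A constant is *universal* if it depends only on $n,\lambda,\Lambda,k,\alpha$. In Sections 3–5, $C$ denotes universal constants.

We call $v\in C(\overline B_1)$ an **$\varepsilon$-solution of $Lv=R$** if the following holds. Whenever $\|\varphi\|_{C^2(B_1)}\le1/\varepsilon$ and $\varphi$ touches $v$ from above (respectively below) in $B_1$ at $y\in B_{1/2}$, we have $L\varphi(y)\ge R(y)-\varepsilon$ (respectively $L\varphi(y)\le R(y)+\varepsilon$).

**Lemma 2.** Let $c=\frac18\sqrt{\lambda/\Lambda}$. If $|v|\le1$ and $v$ is an $\varepsilon$-solution of $Lv=0$, then there is a smooth function $h$ on $B_c$ with
$$Lh=0,\qquad|h|\le1,\qquad|v-h|\le C\sqrt\varepsilon\qquad\text{in }B_c.$$

*Proof.* We may assume that $\varepsilon$ is smaller than a universal constant, since otherwise $h=0$ works.

Change variables by $y=\frac18(A/\Lambda)^{1/2}z$. Then $L$ becomes $64\Lambda\Delta$, and $\{|y|<1\}$ becomes an ellipsoid $\Omega$ with $B_4\subset\Omega\subset B_{1/c}$. Moreover,
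$$\{|z|<4\}\subset\{|y|<1/2\},\qquad\{|y|<c\}\subset\{|z|<1\}.$$
We work in the variable $z$.

For a large universal $C'$, both functions $v_\pm=\pm v+C'\varepsilon|z|^2$ satisfy the hypotheses of Lemma 1 with $N=1/(C'\varepsilon)$. We obtain subharmonic functions $w_\pm\ge v_\pm\ge\pm v$ on $B_3$ with
$$\int_{B_2}(w_++w_-)\le\int_{B_2}(v_++v_-)+C\sqrt\varepsilon\le C\sqrt\varepsilon.$$
The sum $w_++w_-$ is nonnegative and subharmonic. By the mean value inequality,
$$w_++w_-\le\gamma:=C\sqrt\varepsilon\quad\text{on }\overline B_1.$$
Consequently $\pm v\le w_\pm\le\pm v+\gamma$ on $\overline B_1$.

Let $h$ be harmonic in $B_1$ with $h=v$ on $\partial B_1$. The maximum principle gives $|h|\le1$ and $w_\pm\le\pm h+\gamma$ in $B_1$. Hence $\pm(v-h)\le\gamma$. $\blacksquare$

**Lemma 3.** There are universal $\theta\in(0,\frac12]$ and $\varepsilon_0,C_0>0$ with the following property. Let $R\in\mathcal P_{k-2}$ satisfy $|R|\le2$ in $B_1$. Let $v$ be an $\varepsilon$-solution of $Lv=R$ with $|v|\le1$ and $\varepsilon\le\varepsilon_0$. Then some $Q\in\mathcal P_k$ satisfies
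$$LQ=R,\qquad\|Q\|\le C_0,\qquad|v-Q|\le\theta^\beta\ \text{ in }B_\theta.$$

*Proof.* The linear map $q\mapsto\Delta((1-|x|^2)q)$ of $\mathcal P_{k-2}$ to itself is injective by the maximum principle, hence bijective. After a linear change of variables, this gives $Q_0\in\mathcal P_k$ with $LQ_0=R$ and $\|Q_0\|\le C$.

Put $K=1+\|Q_0\|_{C^2(B_1)}\le C$. If $2K\varepsilon\le1$, then $(v-Q_0)/K$ is bounded by $1$ and is a $2K\varepsilon$-solution of the homogeneous equation. Lemma 2 gives $h$ with
$$Lh=0,\qquad|h|\le C,\qquad|v-Q_0-h|\le C\sqrt\varepsilon\qquad\text{in }B_c.$$

Let $Q_1$ be the Taylor polynomial of $h$ at $0$ of degree $k$, so that $LQ_1=0$. Put $Q=Q_0+Q_1$. Interior derivative estimates give $\|Q\|\le C_0$ and, for $\theta\le c/2$,
$$|v-Q|\le C\theta^{k+1}+C\sqrt\varepsilon\quad\text{in }B_\theta.$$
Since $\beta<k+1$, we can choose first $\theta$ and then $\varepsilon_0$ so that each term is at most $\theta^\beta/2$. $\blacksquare$

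## 4. One iteration for all orders

Set
$$C_1=\theta^{-\beta}\Big(1+\frac{C_0}{1-\theta^\alpha}\Big).$$
Fix a universal $\varepsilon\le\min(\varepsilon_0,\theta^k)$ so small that every $Q\in\mathcal P_k$ with $\|Q\|\le C_1$ has $\|Q\|_{C^2(B_1)}\le1/\varepsilon$.

Given an amplitude $a>0$ and a radius $0<r\le1$, write
$$\varphi^{(r)}(x)=ar^\beta\varphi(x/r).$$
To extend test functions from $B_r$ to $B_1$ we will use
$$\Phi^\pm=P+(\chi\varphi)^{(r)}\pm C_1a\,\big(1-\chi(x/r)\big)|x|^\beta.\tag{4}$$

Let $P\in\mathcal P_k$ with $\|P\|\le C_1a$, and let $\|\varphi\|_{C^2(B_1)}\le1/\varepsilon$. For $i\le m$, the derivatives of order $i$ of $\varphi^{(r)}$ and $(\chi\varphi)^{(r)}$ are bounded by $Car^{\beta-i}$. Those of the last term in (4) are bounded by $Ca|x|^{\beta-i}$. Since $\beta>m$, there is a universal $C_2$ with
$$\|P\|_{C^m(B_1)}+\|\varphi^{(r)}\|_{C^m(B_r)}\le C_2a,\qquad\|\Phi^\pm\|_{C^m(B_1)}\le C_2a.\tag{5}$$

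**Proposition 4.** Let $G(J,x)$ be any function, and let $u$ be a $(\rho,m)$-solution of $G[u]=0$. Let $0<a<\rho/C_2$ and $0<r_0\le1/2$. Assume:

**(H1)** $|u|\le ar_0^\beta$ and $|G[0]|\le ar_0^{\beta-2}$ in $B_1$.

**(H2)** For each $r\in(0,r_0]$ and each $P\in\mathcal P_k$ with $\|P\|\le C_1a$, there is $R\in\mathcal P_{k-2}$ such that
$$E:=\left|\frac{G[P+\varphi^{(r)}](ry)}{ar^{\beta-2}}-L\varphi(y)+R(y)\right|\le\varepsilon$$
for all $y\in B_1$ and all $\varphi$ with $\|\varphi\|_{C^2(B_1)}\le1/\varepsilon$.

Then some $P\in\mathcal P_k$ satisfies
$$\|P\|\le C_1a,\qquad|u-P|\le C_1a|x|^\beta\ \text{ in }B_1.$$
If $k\ge2$, then also $|G[P]|\le Ca|x|^{\beta-2}$ in $B_{r_0}$.

*Proof.* Let $r_j=\theta^jr_0$ and $P_0=0$. We construct $Q_j\in\mathcal P_k$ with $\|Q_j\|\le C_0$ such that the polynomials defined by $P_{j+1}=P_j+Q_j^{(r_j)}$ satisfy
$$|u-P_j|\le ar_j^\beta,\qquad|G[P_j]|\le ar_j^{\beta-2}\qquad\text{in }B_{r_j}.\tag{6}$$
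For $j=0$ this follows from (H1). Suppose that $P_0,\dots,P_j$ have been constructed.

*Summing the increments.* Since $\|Q_l^{(r_l)}\|\le C_0ar_l^\alpha$, we have $\|P_j\|\le C_1a$. We also claim that
$$|u-P_j|(x)\le C_1a|x|^\beta\qquad\text{for }\theta r_j\le|x|<1.\tag{7}$$
Put $d=|x|/\theta$, and let $i\le j$ be the least index with $r_i\le d$. Either $i=0$ or $|x|<r_i$. So (H1) or (6) gives $|u-P_i|(x)\le ad^\beta$. For $i\le l<j$,
$$|Q_l^{(r_l)}(x)|\le C_0ar_l^\beta(d/r_l)^k\le C_0a\,\theta^{(l-i)\alpha}d^\beta.$$
Adding these bounds proves (7).

*The inductive step.* Let $r=r_j$, and take $R$ from (H2) with $P=P_j$. Choosing $\varphi=0$ in (H2) and using (6) shows that $|R|\le2$ in $B_1$. By (6), the function
$$v(y)=\frac{(u-P_j)(ry)}{ar^\beta}$$
satisfies $|v|\le1$ on $\overline B_1$. We check that it is an $\varepsilon$-solution of $Lv=R$.

Let $\varphi$ touch $v$ from above in $B_1$ at $y\in B_{1/2}$, with $\|\varphi\|_{C^2(B_1)}\le1/\varepsilon$. Form $\Phi^+$ as in (4) with $P=P_j$. Wherever $\chi(x/r)<1$ we have $|x|\ge r/2\ge\theta r$, so (7) applies. Thus $\Phi^+\ge u$ in $B_1$. Also $\Phi^+=P_j+\varphi^{(r)}$ in $B_{r/2}$, so $\Phi^+$ touches $u$ at $ry$.

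By (5), $\Phi^+$ is an admissible test function. Hence $G[P_j+\varphi^{(r)}](ry)\ge0$, and (H2) gives $L\varphi(y)\ge R(y)-\varepsilon$. Touching from below is handled in the same way with $\Phi^-$.

Let $Q_j$ be the polynomial given by Lemma 3. The bound $|v-Q_j|\le\theta^\beta$ in $B_\theta$ is the first inequality in (6) for $j+1$. Since $LQ_j=R$, (H2) with $\varphi=Q_j$ gives
$$|G[P_{j+1}]|\le\varepsilon ar^{\beta-2}\le a(\theta r)^{\beta-2}\quad\text{in }B_r.$$
This is the second inequality, and the induction is complete.

*The limit.* The $P_j$ converge to a polynomial $P$ with $\|P\|\le C_1a$. By (7) and continuity, $|u-P|\le C_1a|x|^\beta$ in $B_1$.

For each $j$ we can write $P=P_j+Q^{(r_j)}$, where
$$Q(y)=\sum_{i\ge0}\theta^{i\beta}Q_{j+i}(y/\theta^i),\qquad\|Q\|\le\frac{C_0}{1-\theta^\alpha}\le C_1.$$
Apply (H2) to $P_j$ and $\varphi=Q$, and recall that $|R|\le2$. This gives $|G[P]|\le Car_j^{\beta-2}$ in $B_{r_j}$ for every $j$, which implies the last assertion. $\blacksquare$

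## 5. Proof of the theorem

We apply Proposition 4 to $G=F-f$, always taking $a<\rho/C_2$. By (5), the hypotheses on the operators apply at all arguments that occur below. To check (H2), we use that for $x=ry\in B_r$,
$$D^2\varphi^{(r)}(x)=ar^{\beta-2}D^2\varphi(y),\qquad|D\varphi^{(r)}(x)|+|\varphi^{(r)}(x)|\le Car^{\beta-1}.\tag{8}$$

### Part (a)

Take the constant $R=-G[P](0)/(ar^\alpha)$.

In $G[P+\varphi^{(r)}](x)$, replace the gradient and value arguments by $DP(0)$ and $P(0)$. The error is at most $C(b_0+c_0)ar$. Next replace the argument $x$ of $F$ and $f$ by $0$. The error is at most $2\delta r^\alpha$. What remains is
$$F\big(D^2P+ar^\alpha D^2\varphi(y),DP(0),P(0),0\big)-f(0).$$
By the mean value theorem, this differs from $ar^\alpha(L\varphi(y)-R)$ by at most $C\omega(C_2a)ar^\alpha$. Therefore
$$E\le C(b_0+c_0)r_0^{1-\alpha}+\frac{2\delta}a+C\omega(C_2a).$$

Choose $r_0\le1/2$ so that the first term is at most $\varepsilon/3$. Put
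$$a=K\delta,\qquad K=\max(6/\varepsilon,\,r_0^{-\beta}).$$
Then the second term is at most $\varepsilon/3$. Condition (H1) holds because $|u|\le\delta$ and $|G[0]|=|f|\le\delta$. Finally, choose $\delta_0$ so that for $\delta\le\delta_0$ we have $C_2a<\rho$ and the third term is at most $\varepsilon/3$.

Proposition 4 gives the two estimates in (a) with $\bar C=C_1K$, which does not depend on $\rho$ or $\omega$. Its last assertion at $x=0$ gives $F[P](0)=f(0)$.

### Part (b)

Take $a\le1$. For $\|P\|\le C_1a$, put $g=F_0[P]-P_f$, and let $T$ be the Taylor polynomial of $g$ at $0$ of degree $k-2$. The chain rule gives $|D^{k-1}g|\le CK_F$, so
$$|g-T|\le CK_F|x|^{k-1}\quad\text{in }B_1.\tag{9}$$
Take $R(y)=-T(ry)/(ar^{\beta-2})$.

Replacing $F$ and $f$ by $F_0$ and $P_f$ changes $G[P+\varphi^{(r)}](x)$ by at most $2\delta r^{\beta-2}$. Since $k\ge3$, the function $F_0$ is $C^2$. Hence $|D_MF_0(J,x)-A|\le CK_F(a+r)$ for $|J|\le C_2a$ and $|x|<r$. By (8) and the mean value theorem,
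$$\big|F_0[P+\varphi^{(r)}](x)-F_0[P](x)-ar^{\beta-2}L\varphi(y)\big|\le CK_F(a+r)\,ar^{\beta-2}.$$
Together with (9), this gives
$$E\le CK_F\Big(a+r_0+\frac{r_0^{1-\alpha}}a\Big)+\frac{2\delta}a.$$

Choose first $a$, then $r_0$, then $\delta$, so that $E\le\varepsilon$ and $2\delta\le ar_0^\beta$. Condition (H1) holds because $|u|\le\delta$ and $|G[0]|\le2\delta$. Proposition 4 gives $P$ with
$$|u-P|\le C_1a|x|^\beta,\qquad\|P\|\le(C_1a/\delta)\,\delta.$$
The constants $a$ and $\delta$ depend only on the data listed in (b), so these are the first two conclusions.

For this $P$, we have $G[P]=O(|x|^{k-2+\alpha})$ near $0$, and hence $g=O(|x|^{k-2+\alpha})$. This forces $T=0$. Now (9) is the third conclusion.

### Part (c)

Take $R=0$. By (5) and (8),
$$E\le C\omega(C_2a+r_0)+\frac{K_Br_0^{1-\alpha}}a.$$
Choose first $a\le1/C_1$ and then $r_0$ so that the right side is at most $\varepsilon$. In particular $|G[0]|\le K_B\le ar_0^{\beta-2}$. Thus (H1) holds with $\delta_0=ar_0^\beta$.

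Proposition 4 gives $|u-P|\le|x|^{1+\alpha}$ in $B_1$. Evaluating this at $0$ and at $\delta^{1/(1+\alpha)}e_i$ gives $|P(0)|\le\delta$ and $|\partial_iP|\le3\delta^{\alpha/(1+\alpha)}$. $\blacksquare$

## 6. The statement for $k=1$

Part (c) differs from the printed Theorem 1.5 of [LZ] in three ways. The first two are hypotheses that the proof in [LZ] uses implicitly.

**1. The modulus of $\mathcal A$ must control its dependence on $x$.** The printed definition of the modulus freezes $x=0$. For $n=2$ and small fixed $\mu>0$, let
$$u=\delta x_1x_2(\tau^2+|x|^2)^{-\mu/2}.$$
Uniformly in $\tau>0$,
$$D^2u=\delta(\tau^2+|x|^2)^{-\mu/2}\big(D^2(x_1x_2)+O(\mu)\big).$$
So $\operatorname{tr}(\mathcal A D^2u)=0$ for the smooth matrix
$$\mathcal A(x)=I-\frac{\Delta u}{\operatorname{tr}((D^2u)^2)}\,D^2u=I+O(\mu),$$
whose printed modulus is zero. We have $u(0)=0$ and $Du(0)=0$. Yet for $\alpha>1-\mu$, the quantity $\sup|u|/|x|^{1+\alpha}$ tends to infinity as $\tau\to0$.

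**2. The Hessians of test functions cannot be restricted by $\rho$.** The function $u=\delta|x_1|$ is a $(\rho,2)$-solution of $\Delta u-n\rho\,\mathbf 1_{\{x_1=0\}}=0$, and it is not differentiable at $0$. This is why (c) uses $(\rho,1)$-solutions, a class that contains all ordinary viscosity solutions.

**3. The constant in the printed bound $\|P\|\le\bar C\delta$ cannot be independent of $K_B$.** For $\delta\le1$, the function $u=\delta\sin(x_1\sqrt{K_B/\delta})$ satisfies $|u|\le\delta$, $|\Delta u|\le K_B$ and $|Du(0)|=\sqrt{K_B\delta}$. This forces $\bar C\ge\sqrt{K_B}$. If $\bar C$ may depend on the same data as $\delta$, the printed bound follows from (c) with $\delta=\delta_0$.
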